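\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ls}{\lambda^{SSS}}
\newcommand{\Irr}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\overline{\operatorname{tr}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\title{Two-Sided Bounds for the Schur--Siegel--Smyth Trace Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Orloski, Talebizadeh Sardari and Smith attach to each finite set $A$ of integer polynomials a lower bound $\lambda_A$ for the Schur--Siegel--Smyth constant $\ls$. We show that their optimal solution also bounds $\ls$ from above, because any better bound by Smyth's method must use each of their polynomials with at least the same weight. We also extend their optimality conditions to the set of all integer polynomials. Combining the method with computations from the literature, we prove $\ls\le 1.814$. The previous upper bound was $1.8216$, and the best lower bound is $1.80220$.
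\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Schur--Siegel--Smyth trace problem}
Write $\tr(\alpha)$ for the mean of the conjugates of an algebraic integer $\alpha$. The trace problem asks for $\ls=\liminf\tr(\alpha)$, taken over the totally positive algebraic integers. Schur~\cite{Schur} obtained $\ls\ge\sqrt e$, and Siegel~\cite{Siegel} obtained $\ls\ge1.7336$. Smyth~\cite{Smyth} observed that $\ls\ge\lambda$ whenever
\begin{equation}\label{smyth}
x\ge\lambda+\sum_Qw_Q\log|Q(x)|\qquad(x\ge0)
\end{equation}
for finitely many integer polynomials $Q$ and weights $w_Q\ge0$. Smith~\cite{Smith} proved that every $\lambda<\ls$ arises in this way. Using a measure of Serre~\cite{AP}, he also showed that $\ls<2$.

Orloski, Talebizadeh Sardari and Smith~\cite{OTS} added an energy constraint to Smyth's method. Put
\[
U_\mu(z)=\int\log|z-x|\,d\mu(x),\qquad I(\mu,\nu)=\int U_\mu\,d\nu,\qquad I(\mu)=I(\mu,\mu).
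\]
Let $\Irr$ be the set of nonconstant irreducible polynomials in $\mathbb Z[x]$ with positive leading coefficient. For finite $A\subset\Irr$, let $\lambda_A$ be the least mean of a probability measure $\mu$ on $[0,\infty)$ such that $I(\mu)\ge0$ and $\int\log|Q|\,d\mu\ge0$ for all $Q\in A$. By \cite[Theorem 1.1 and Section 2]{OTS}, the minimizer $\mu_A$ is unique, is supported in $[0,18]$, and has zero energy. Moreover,
\begin{equation}\label{kkt}
x\ge\lambda_A+\sum_{Q\in A}\lambda_Q\log|Q(x)|+\lambda_0U_{\mu_A}(x)\qquad(x\ge0),
\end{equation}
with equality on the support, where $\lambda_Q\ge0$ and $\lambda_Q\int\log|Q|\,d\mu_A=0$. Here $\lambda_0>0$, since otherwise the support would be finite. It follows that $\sqrt e\le\lambda_A\le\ls$.

\subsection{Main results}
The theorem of \cite{OTS} gives no estimate for $\ls-\lambda_A$. Our first result supplies one in terms of the same data.

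\begin{theorem}\label{main}
Let $A\subset\Irr$ be finite, and for $Q\in\Irr$ put
\[
\delta(Q)=-\frac{\lambda_0}{\deg Q}\int\log|Q|\,d\mu_A .
\]
Then
\[
\lambda_A\le\ls\le\lambda_A+\sup_{Q\in\Irr}\max(\delta(Q),0),
\]
and $\delta(Q)\le\frac{\lambda_0}{2n}\log\frac{29n}{\lambda_0}$ if $\deg Q=n\ge2$. If $A$ is replaced by a finite set $B\supset A$ with $\lambda_B>\lambda_A$, then no multiplier $\lambda_Q$ decreases and $\lambda_0$ does not increase.
\end{theorem}

A refinement of the proof, applied to the measure computed in \cite{OTS}, gives our numerical result.

\begin{theorem}\label{bound}
We have $\ls\le1.814$.
\end{theorem}

This shortens the interval known to contain $\ls$ from length $0.0194$ to length $0.0118$. The recent history is as follows.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Authors&Lower bound&Upper bound\\\hline\hline
Flammang~\cite{Fl}&1.792812&\\\hline
Wang, Wu and Wu~\cite{WWW}&1.7931&\\\hline
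Smith~\cite{Smith}&&1.89831\\\hline
Orloski and Talebizadeh Sardari~\cite{OT}&&1.8216\\\hline
Orloski, Talebizadeh Sardari and Smith~\cite{OTS}&1.80203&\\\hline
Niedbala Giraudin~\cite{NG}&1.80220&\\\hline
Theorem~\ref{bound}&&1.814\\\hline
\end{tabular}
\end{center}

The duality theorems of \cite{Smith} and, for general heights, \cite{BMQS} approximate the optimal constant by finite sums. Monotonicity of the multipliers gives an inequality that attains it.

\begin{theorem}\label{infinite}
There are a probability measure $\mu$ on $[0,18]$ of mean $\ls$, with $I(\mu)\ge0$ and $\int\log|Q|\,d\mu\ge0$ for all $Q\in\Irr$, and numbers $\lambda_0,\lambda_Q\ge0$ with $\sum\lambda_Q\deg Q<\infty$, such that
\[
x\ge\ls+\sum_{Q\in\Irr}\lambda_Q\log|Q(x)|+\lambda_0U_\mu(x)\qquad(x\ge0).
\]
Equality holds on the support of $\mu$, and $\lambda_0I(\mu)=\lambda_Q\int\log|Q|\,d\mu=0$ for all $Q$.
\end{theorem}

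It is not known whether only finitely many totally positive algebraic integers satisfy $\tr(\alpha)<\ls$; see \cite[Section 1.6]{QY}. We show that they are very sparse.

\begin{theorem}\label{sparse}
Put $d_\alpha=\ls-\tr(\alpha)$. Summing over the totally positive algebraic integers with $d_\alpha>0$, we have
\[
\sum_\alpha\frac{d_\alpha}{\log(3/d_\alpha)}\le7 .
\]
Hence, for each $\eta>0$, all but $o(\log n)$ conjugacy classes of totally positive algebraic integers $\alpha$ of degree at most $n$ have trace greater than $\ls\deg\alpha-\eta$.
\end{theorem}

We do not improve the numerical lower bound of \cite{NG}. We also cannot decide whether $\ls=\lambda_A$ for some finite $A$, or whether $\lambda_0>0$ in Theorem~\ref{infinite}.

\subsection{Method of proof}
Like Serre, we bound the constant in every inequality \eqref{smyth} by integrating against a test measure. The measures in \cite{AP,OT} satisfy $\int\log|Q|\,d\mu\ge0$ for all $Q$. We use $\mu_A$, which may violate some of these conditions, and we limit the weight that can be placed on the violated ones.

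The main step shows that $\lambda>\lambda_A$ forces $w_Q\ge\lambda_Q$ for all $Q\in A$. The remaining weight, counted with degree, is then at most $\lambda_0$. The argument is modelled on the use of the Hodge index theorem in Zariski decomposition.

For Theorem~\ref{bound} we bound every $\delta(Q)$ by comparing \eqref{kkt} with Flammang's inequality. Thus a lower bound for traces yields an upper bound for $\ls$, as in Zhang's theorem on successive minima~\cite{Zhang}. We also show that known polynomials of small trace must receive part of the remaining weight. Forced factors of this kind are familiar from the integer Chebyshev problem~\cite{BE,Pr}.

\subsection{Organization of the paper}
Section~\ref{s2} proves that the multipliers are minimal, and Section~\ref{s3} gives estimates at the roots of one polynomial. Section~\ref{s4} proves Theorems~\ref{main}, \ref{infinite} and \ref{sparse}. Section~\ref{s5} states the computations that we quote and proves Theorem~\ref{bound}. The appendix contains the numerical tables.

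\section{Minimality of the multipliers}\label{s2}

We use three standard facts from potential theory \cite[Chapters I and II]{ST}. The measures in them are finite, positive and compactly supported.
\begin{enumerate}
\item[(P1)] If $\mu,\nu$ have finite energy and masses $1,s$, then $I(\nu)+s^2I(\mu)\le2sI(\nu,\mu)$.
\item[(P2)] Suppose that $\sigma$ has finite energy and mass at least that of $\nu$. If $U_\nu+c\le U_\sigma$ holds $\sigma$-almost everywhere, then it holds on $\C$.
\item[(P3)] Let $h\ge0$ be superharmonic on a domain of the Riemann sphere with Green function $g$. If $h$ has logarithmic poles of weights $w_j$ at points $\beta_j$, then $h\ge\sum w_jg(\cdot,\beta_j)$.
\end{enumerate}

An \emph{auxiliary function} is a finite sum
\[
\Phi=\sum_{Q\in\Irr}w_Q\log|Q|+w_0U_\nu\qquad(w_Q,w_0\ge0),
\]
where $\nu$ is a probability measure on $[0,18]$. Its \emph{degree} is $t(\Phi)=w_0+\sum w_Q\deg Q$. It is \emph{pure} if $w_0=0$, and it \emph{has level $\lambda$} if $x\ge\lambda+\Phi(x)$ on $[0,18]$. By Smith's theorem \cite[Corollary 5.5]{Smith}, there is a pure auxiliary function of every level $\lambda<\ls$.

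The equilibrium measure of $[0,8]$ has mean $4$ and potential at least $\log2$. So an auxiliary function of level $\lambda\ge\sqrt e$ satisfies
\begin{equation}\label{deg}
t(\Phi)\le(4-\lambda)/\log2<3.5 .
\end{equation}

We need to treat exact and numerical solutions of \eqref{kkt} together. A \emph{reference solution} consists of a finite set $A\subset\Irr$, a probability measure $\mu$ on a compact set $\Sigma\subset[0,18]$, and numbers $m>0$, $\lambda_Q>0$ $(Q\in A)$, $\varepsilon,\theta\ge0$ and $\ell\ge\sqrt e+\varepsilon$. With
\[
u=mU_\mu,\qquad N=\sum_{Q\in A}\lambda_Q\log|Q|,\qquad T=t(N+u),
\]
we require that $x=\ell+N+u$ on $\Sigma$, that $N+u$ has level $\ell-\varepsilon$, and that
\[
I(\mu)\ge0,\qquad0\le\int\log|Q|\,d\mu\le\theta\deg Q\quad(Q\in A).
\]
We put $\delta(Q)=-\frac m{\deg Q}\int\log|Q|\,d\mu$ for $Q\in\Irr$. After the polynomials with $\lambda_Q=0$ are discarded, \eqref{kkt} is a reference solution with $m=\lambda_0$, $\ell=\lambda_A$ and $\varepsilon=\theta=0$.

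\begin{proposition}\label{minimal}
Fix a reference solution. Let $\Phi$ be an auxiliary function of level $\ell+G$, where $G>7\theta$. If $w_0>0$, assume that $\int\log|Q|\,d\nu\ge0$ for $Q\in A$. Then $w_Q\ge\lambda_Q$ for all $Q\in A$, $t(\Phi)\le T$, and
\begin{equation}\label{dom}
\Phi-N\le u-G\quad\text{on }\C .
\end{equation}
\end{proposition}

\begin{proof}
Put $z_Q=\max(\lambda_Q-w_Q,0)$ for $Q\in A$, put $z_\infty=\max(t(\Phi)-T,0)$, and let
\[
Z=\sum_{Q\in A}z_Q\log|Q|,\qquad s=t(Z)+z_\infty,\qquad R=\Phi-N+Z .
\]
We must show that $s=0$. Since $s\le\max(T,t(\Phi))-m$, inequality \eqref{deg} gives $m+2s\le7$.

The auxiliary functions $R$ and $Z$ have no polynomial in common, and $R+G\le u+Z$ on $\Sigma$. Also $t(R)\le m+s$, with equality if $z_\infty>0$. Write $Z=c+U_\zeta$. Here $c\ge0$ comes from the leading coefficients, and $\zeta$ is a measure of mass $s-z_\infty$ on the roots. These roots lie outside $\Sigma$, because $N$ is finite on $\Sigma$.

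Let $\hat\zeta$ be the balayage of $\zeta$ onto $\Sigma$, plus $z_\infty$ times the equilibrium measure of $\Sigma$. It has mass $s$ and finite energy. For some constant $\hat c$, the function $\hat Z=\hat c+U_{\hat\zeta}$ equals $Z$ on $\Sigma$ outside a set of capacity zero \cite[Section II.4]{ST}. Applying (P2) with $\sigma=m\mu+\hat\zeta$ gives
\begin{equation}\label{swept}
R+G\le u+\hat Z\quad\text{on }\C .
\end{equation}

The number $\int R\,d\zeta+c\,t(R)$ is a nonnegative combination of terms $\log|\Res(P,Q)|$ with $P\ne Q$ and terms $\int\log|Q|\,d\nu$ with $Q\in A$. It is therefore nonnegative. We integrate \eqref{swept} against $\zeta$ and add $c\,t(R)\le c(m+s)$, obtaining
\[
G(s-z_\infty)\le m\int Z\,d\mu+\int\hat Z\,d\zeta+sc .
\]
If $z_\infty>0$, then letting $z\to\infty$ in \eqref{swept} gives $G\le\hat c$. In either case,
\[
Gs\le m\int Z\,d\mu+\Big(\int\hat Z\,d\zeta+sc+z_\infty\hat c\Big).
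\]
By symmetry of the mutual energy, the bracket equals $\int Z\,d\hat\zeta+s\hat c=I(\hat\zeta)+2s\hat c$. By (P1) and $I(\mu)\ge0$, this is at most $2s\int\hat Z\,d\mu=2s\int Z\,d\mu$. Hence
\[
Gs\le(m+2s)\int Z\,d\mu\le7\theta s .
\]
So $s=0$, and \eqref{swept} becomes \eqref{dom}.
\end{proof}

Suppose that $\Phi$ in Proposition~\ref{minimal} is pure, and let $\lambda=\ell+G$. Put $y_Q=w_Q-\lambda_Q\ge0$ for $Q\in A$, and $y_\infty=T-t(\Phi)\ge0$. Then
\begin{equation}\label{mass}
M:=\sum_{Q\notin A}w_Q\deg Q=m-y_\infty-\sum_{Q\in A}y_Q\deg Q\le m .
\end{equation}
Integrating $x\ge\lambda+\Phi$ against $\mu$ gives
\begin{equation}\label{key}
m\Big(\lambda-\int x\,d\mu\Big)\le\sum_{Q\notin A}w_Q\,\delta(Q)\deg Q .
\end{equation}

\section{Explicit estimates at the roots of a polynomial}\label{s3}

We work in the coordinate $y$ with $x=y^2$. For $r>0$, let $\eta_r$ be the image of the equilibrium measure of $[-1/r,1/r]$ under $y\mapsto1/y$. Its potential is the continuous function
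\[
U_{\eta_r}(y)=\log\big|r+\sqrt{r^2-y^2}\big|=:\log|y|+K_r(y),
\]
where the square root has nonnegative real part. Thus $K_r$ is the Green function of $\C\setminus\{y\in\R:|y|\ge r\}$ with pole at $0$. It is subharmonic on $\C\setminus\{0\}$, tends to $0$ at infinity, and is at least $\log^+(r/|y|)$. In the upper and lower half-planes it is the Poisson integral of its boundary values, and $\int_{-r}^rK_r=\pi r$. Therefore
\begin{equation}\label{kint}
\int_\R K_r(y-\beta)\,dy=\pi r\qquad(\beta\in\C).
\end{equation}

Define $S_rF(\beta)=\int F(\beta+y)\,d\eta_r(y)$. Let $F=c+U_\sigma$, with $\sigma$ positive and compactly supported. Wherever $F(\beta)$ is finite,
\begin{equation}\label{avg}
S_rF(\beta)=F(\beta)+\int K_r(y-\beta)\,d\sigma(y)\ge F(\beta).
\end{equation}
For $F=\log|\cdot-\beta|$ we have $S_rF(\beta)=\log2r$.

\begin{lemma}\label{envelope}
Let $\Phi$ be an auxiliary function of level $\lambda$ and degree at most $T\le9$. Put $b=\sqrt{2T}$ and $\Psi(y)=\Phi(y^2)$. Then $\lambda+S_r\Psi(\beta)\le\beta^2+2br$ for all real $\beta$.
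\end{lemma}

\begin{proof}
The semicircle measure $\omega=\frac2\pi\sqrt{b^2-y^2}\,dy$ has mass $2T$. For a suitable constant $c$, the function $V=c+U_\omega$ equals $y^2$ on $[-b,b]$ and is at most $y^2$ on $\R$. By (P2), $\lambda+\Psi\le V$ on $\C$. The density of $\omega$ is at most $2b/\pi$, so \eqref{kint} and \eqref{avg} give $S_rV\le V+2br$.
\end{proof}

\begin{lemma}\label{smooth}
Fix a reference solution and put $b=\sqrt{2T}$. Let $\tilde\mu$ be the even probability measure on $\R$ whose image under $y\mapsto y^2$ is $\mu$. Then
\[
E(\beta):=2m\int K_r(y-\beta)\,d\tilde\mu(y)\le2br+\varepsilon\qquad(\beta\in\C).
\]
\end{lemma}

\begin{proof}
The function $\tilde u(y)=u(y^2)$ equals $2mU_{\tilde\mu}(y)$, so $E=S_r\tilde u-\tilde u$. Let $\Psi(y)=(N+u)(y^2)$. For $\beta$ in the support of $\tilde\mu$ we have $\Psi(\beta)=\beta^2-\ell$. So \eqref{avg} and Lemma~\ref{envelope} give
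\[
E(\beta)\le S_r\Psi(\beta)-\Psi(\beta)\le2br+\varepsilon .
\]
The restriction of $u$ to $\Sigma$ is continuous, so $u$ is continuous on $\C$ by the continuity principle. Hence $E$ is continuous. It is subharmonic off the support of $\tilde\mu$ and tends to $0$ at infinity, so the maximum principle completes the proof.
\end{proof}

\begin{proposition}\label{local}
Let $P\ne x$ be a monic element of $\Irr$ of degree $n$, let $0<D\le|\disc P|^{1/n}$, and let $v>0$. Let $R$ be a pure auxiliary function in which $P$ has weight $w$. Put $b=\sqrt{2T}$.
\begin{enumerate}
\item[(a)] Suppose that $R$ has level $\lambda$ and degree at most $T\le9$, and that the roots of $P$ are positive with mean $\tau$. Then
\[
\lambda-\tau\le\frac{bv}2+w\log\frac1{vD}.
\]
\item[(b)] Fix a reference solution, and suppose that $R\le u+\kappa$ on $\C$. Then
\[
\delta(P)\le\kappa+\varepsilon+\frac{bv}2+w\log\frac1{vD}.
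\]
Moreover $\delta(Q)\le\kappa$ for every $Q\in\Irr$, monic or not, of weight zero in $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a root $\alpha$ of $P$, put $R^*(\alpha)=\lim_{z\to\alpha}(R(z)-w\log|z-\alpha|)$. Then
\begin{equation}\label{res}
\sum_\alpha R^*(\alpha)=w\log|\disc P|+\sum_{Q\ne P}w_Q\log|\Res(P,Q)|\ge nw\log D .
\end{equation}
Let $\beta^2=\alpha$, $r=v/4$ and $\Psi(y)=R(y^2)$. The function $\Psi-w\log|\cdot-\beta|$ takes the value $R^*(\alpha)+w\log|2\beta|$ at $\beta$. Applying \eqref{avg} to it gives
\[
S_r\Psi(\beta)\ge R^*(\alpha)+w\log\big(v|\alpha|^{1/2}\big).
\]
In case (a), the left side is at most $\alpha-\lambda+bv/2$ by Lemma~\ref{envelope}. In case (b), Lemma~\ref{smooth} gives
\begin{equation}\label{root}
R^*(\alpha)+w\log\big(v|\alpha|^{1/2}\big)\le u(\alpha)+\kappa+\varepsilon+bv/2 .
\end{equation}
Both claims follow by averaging over $\alpha$, using \eqref{res}, $|P(0)|\ge1$ and $\sum u(\alpha)=-n\delta(P)$.

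Finally, let $Q$ have weight zero and leading coefficient $a$. Letting $z\to\infty$ shows that $t(R)\le m$. Since resultants are nonzero integers,
\[
0\le t(R)\log a+\sum_{Q(\alpha)=0}R(\alpha)\le m\int\log|Q|\,d\mu+\kappa\deg Q .\qedhere
\]
\end{proof}

At a nonreal root in case (b), we may instead apply (P3) to $u+\kappa-R$ in the half-plane containing the root. This gives
\begin{equation}\label{complex}
R^*(\alpha)+w\log(2|\operatorname{Im}\alpha|)\le u(\alpha)+\kappa .
\end{equation}

\section{Proofs of Theorems \ref{main}, \ref{infinite} and \ref{sparse}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the reference solution \eqref{kkt}. If $\lambda_A<\lambda<\ls$, choose a pure auxiliary function of level $\lambda$. By \eqref{mass} and \eqref{key}, $\lambda-\lambda_A\le\sup_Q\max(\delta(Q),0)$. This proves the upper bound for $\ls$. The statement about $B$ follows from Proposition~\ref{minimal}, applied to the auxiliary function in \eqref{kkt} for $B$.

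Now let $Q\in\Irr$ have degree $n\ge2$ and leading coefficient $a$. The integer polynomial $Q(y^2)$ has $2n$ distinct roots $\beta_j$. Let $\nu$ be the sum of the uniform probability measures on the circles $|y-\beta_j|=r$. The discriminant of $Q(y^2)$ is a nonzero integer, so
\[
I(\nu)\ge2n\log r+\sum_{i\ne j}\log|\beta_i-\beta_j|\ge2n\log r-4n\log a .
\]
Since $I(\tilde\mu)=I(\mu_A)/2=0$, (P1) gives $\log a+I(\nu,\tilde\mu)\ge\frac12\log r$. By Lemma~\ref{smooth},
\[
\int\log|Q|\,d\mu_A=\log a+I(\nu,\tilde\mu)-\sum_j\int\log^+\frac r{|y-\beta_j|}\,d\tilde\mu\ge\frac12\log r-\frac{2nbr}m .
\]
Take $r=m/(4nb)$. As $b<\sqrt7$ by \eqref{deg}, we have $4eb<29$, and the bound for $\delta(Q)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $A_1\subset A_2\subset\cdots$ be finite sets exhausting $\Irr$. Then $\lambda_{A_k}\to\ls$ by Smith's theorem. After passing to a subsequence, $\mu_{A_k}$ converges weakly to a measure $\mu$ of mean $\ls$. By upper semicontinuity, $I(\mu)\ge0$ and $\int\log|Q|\,d\mu\ge0$ for all $Q$. If $\lambda_{A_k}=\ls$ for some $k$, then $\mu=\mu_{A_k}$ by uniqueness, and \eqref{kkt} proves the theorem.

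Otherwise we may assume that $\lambda_{A_k}$ increases strictly. Let $F_k$ be the right side of \eqref{kkt} for $A_k$. By Proposition~\ref{minimal}, $F_k$ decreases on $\C$, the multiplier of each $Q$ increases to a limit $\lambda_Q$, and the energy multiplier decreases to a limit $\lambda_0$. Write $\mathcal M$ for the Mahler measure. Averaging $F_k\le F_1$ over the unit circle and using \eqref{deg}, we find
\[
\sum_Q\lambda_Q\big(\deg Q+\log\mathcal M(Q)\big)<\infty .
\]
On a fixed disc, both the supremum and the $L^1$ norm of $\log|Q|$ are $O(\deg Q+\log\mathcal M(Q))$. Hence $F=\ls+\sum\lambda_Q\log|Q|+\lambda_0U_\mu$ is subharmonic, and $F_k\to F$ in $L^1_{\rm loc}$. The decreasing limit of the $F_k$ is subharmonic and equals $F$ almost everywhere, hence everywhere. Thus $F(x)\le x$ for $x\ge0$, and
\[
0\le\int(x-F)\,d\mu=-\sum_Q\lambda_Q\int\log|Q|\,d\mu-\lambda_0I(\mu)\le0 .
\]
So every term vanishes. The set $\{x\ge0:F(x)\ge x\}$ is closed and has full measure, so it contains the support of $\mu$.
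\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Take finitely many conjugacy classes with $d_\alpha>0$, and note that $d_\alpha\le1$. Choose a pure auxiliary function of level close to $\ls$. Proposition~\ref{local}(a), with $T=3.5$, $D=1$ and $v=d_\alpha/3$, shows that the minimal polynomial of each $\alpha$ has weight at least $d_\alpha/(2\log(3/d_\alpha))$. The first claim now follows from \eqref{deg}.

A class of degree at most $n$ and trace at most $\ls\deg\alpha-\eta$ contributes at least $\eta/\log(3n/\eta)$ to the series. The second claim follows because the tails of the series tend to zero.
\end{proof}

\section{Numerical results}\label{s5}

\subsection{Quoted computations}
We use the following four inputs.

\smallskip
\noindent(D1) Let $A$ consist of the seven polynomials in Table~\ref{t1}. Appendix B of \cite{OTS} constructs a probability measure $\mu$ on a union $\Sigma$ of sixteen intervals. It satisfies the constraints for $A$, has mean at most $1.80213$, and satisfies
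\[
x=\lambda^\circ+N(x)+m\big(U_\mu(x)-I(\mu)/2\big)\quad\text{on }\Sigma,\qquad\lambda^\circ\ge1.802105 .
\]
The verification there, through the proof of \cite[Proposition 6.1]{OTS}, shows that on $[0,18]$ the right side exceeds $x$ by at most $3.7\cdot10^{-5}m\log18$. In the notation of that appendix, $\lambda_Q=-X_Q/(X_{lin}\deg Q)$ and $m\approx1/X_{lin}=1.1215\ldots$. We use $m<1.122$ and $T<2.725$.

Integrating the identity against $\mu$ gives $\sum_A\lambda_Q\int\log|Q|\,d\mu\le2.5\cdot10^{-5}$. Also $\lambda_Q\deg Q>0.0409$ for all $Q\in A$. We therefore have a reference solution with
\[
\ell=\lambda^\circ-mI(\mu)/2\le1.80213,\qquad\varepsilon=0.00013,\qquad\theta=0.00062 .
\]

\smallskip
\noindent(D2) To prove her Th\'eor\`eme 1, Flammang~\cite{Fl} lists $97$ monic irreducible polynomials $P_j$ and weights $c_j$ such that $\Phi_F=\sum c_j\log|P_j|$ has level $1.7928$. We number them in her order. Her table shows that $t(\Phi_F)<2.65$ and that each $Q\in A$ has weight greater than $\lambda_Q$. Outside $A$ we have $c_j\le0.00185$, except for
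\[
j=5,\ 6,\ 8,\ 14,\ 15,\ 16,\ 28,\ 30,\ 35,\ 54 .
\]
Furthermore $c_{35}<0.003962$, $c_{54}<0.00266$, and $c_j<0.00168$ when $\deg P_j=16$.

\smallskip
\noindent(D3) Table~\ref{t2} includes four minimal polynomials of totally positive algebraic integers of degree $5$ and trace $9$, and the three of degree $10$ and trace $18$ found by McKee and Smyth~\cite{MS}. El Otmani, Maul, Rhin and Sac-\'Ep\'ee~\cite{EMRS} found $48$ of degree $16$ and trace $29$.

\smallskip
\noindent(D4) By Odlyzko's unconditional bounds \cite[Section 1.1]{Voight}, totally real fields of degrees $5$, $10$ and $16$ have root discriminants greater than $6.52$, $12.98$ and $14.08$, respectively.

\smallskip
For the rest of this section we use the reference solution (D1). Then $b/2<1.168$ and $eb/2<3.18$. Taking $v=2w/b$, we may replace $\frac{bv}2+w\log\frac1{vD}$ in Proposition~\ref{local} by
\[
\varphi_D(w)=w\log\frac{3.18}{wD},\qquad\varphi_D(0)=0 .
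\]
This function increases on $[0,1/D]$.

\subsection{Bounding the violations}

\begin{lemma}\label{violation}
Every $Q\in\Irr\setminus A$ satisfies $\delta(Q)\le0.0225$. Among the polynomials in \textup{(D3)}, those of degree $16$ have $\delta\le0.0177$, those of degree $10$ have $\delta\le0.0022$, two quintics have $\delta\le0.0022$, and the other two have $\delta\le0.0112$.
\end{lemma}

\begin{proof}
If $P$ is monic of degree $n$, with roots in $\Sigma$ of mean $\tau$, then
\begin{equation}\label{direct}
\delta(P)=\ell-\tau+\frac1n\sum_{Q\in A}\lambda_Q\log|\Res(P,Q)| .
\end{equation}
This gives the bounds in Table~\ref{t2}. They cover the quintics, the polynomials of degree $10$ in (D3), and all exceptional indices in (D2) other than $35$ and $54$.

By (D2), $R=\Phi_F-N$ is a pure auxiliary function of degree less than $m$. On $\Sigma$ we have $R\le u+\kappa$ with $\kappa=0.00933$, and (P2) extends this to $\C$. Note that $\kappa+\varepsilon=0.00946$. We apply Proposition~\ref{local}(b).

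If $Q$ is not in Flammang's list, then $\delta(Q)\le\kappa$. If $c_j\le0.00185$, then $\deg P_j\ge2$, and Minkowski's bound allows $D=\pi/2$. Here $\varphi_{\pi/2}(0.00185)<0.013$. For $P_{54}$ we have $|\disc P_{54}|>10^{14}$ and $\varphi_{10}(0.00266)<0.013$. For a totally real polynomial of degree $16$ we use $\varphi_{14.08}(0.00168)<0.00824$.

Only $P_{35}$ remains. It has degree $12$, constant term $1$, and $|\disc P_{35}|>12^{12}$. It has a root $\alpha$ within $0.01$ of $2.94+0.29i$. We use \eqref{complex} at $\alpha$ and $\bar\alpha$, and \eqref{root} with $v=0.0034$ at the other ten roots. The product of $|\cdot|^{1/2}$ over those ten roots is $1/|\alpha|>1/3$. By \eqref{res},
\[
12\big(\delta(P_{35})-\kappa-\varepsilon\big)\le11.68v-c_{35}\big(12\log12+10\log v-\log3+2\log0.56\big)<0.156 .
\]
Hence $\delta(P_{35})<0.00946+0.013<0.0225$.
\end{proof}

\subsection{Bounding the remaining weight}

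\begin{lemma}\label{remaining}
A pure auxiliary function $\Phi$ of level $\lambda\ge1.814$ satisfies $t(\Phi)\le T$ and $M\le m-16.1\gamma$, where $\gamma=\lambda-1.80283$.
\end{lemma}

\begin{proof}
We have $G=\lambda-\ell\ge0.01187>7\theta$, so Proposition~\ref{minimal} applies. Also $G-m\theta\ge\gamma$. The function $h=u-G-(\Phi-N)$ is nonnegative and superharmonic off $\Sigma$. It has poles of weight $y_Q$ at the roots of $Q\in A$, and a pole of weight $y_\infty$ at infinity.

Let $Q\in A\setminus\{x\}$. Each root $\beta$ of $Q$ lies in a gap $(p,q)$ of $\Sigma$. The domain $(\C\setminus\R)\cup(p,q)$ has conformal radius $r_\beta=4(\beta-p)(q-\beta)/(q-p)$ at $\beta$. By (P3),
\[
u(\beta)-G-(\Phi-N)^*(\beta)\ge y_Q\log r_\beta .
\]
We sum over $\beta$ and use the identity in \eqref{res}. With $L_Q=-\log\big(|\disc Q|\prod r_\beta\big)$, this gives
\begin{equation}\label{gap}
L_Qy_Q\ge\gamma\deg Q+\sum_{Q'\in A\setminus\{Q\}}y_{Q'}\log|\Res(Q,Q')| .
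\end{equation}
Table~\ref{t1} gives upper bounds for $L_Q$. The five polynomials other than $x$ and $x-2$ therefore contribute to $\sum y_Q\deg Q$ at least
\[
\Big(\frac1{0.84}+\frac4{1.88}+\frac94+\frac{16}{8.6}+\frac{16}{7.9}\Big)\gamma>9.45\gamma .
\]

Next let $[p,q]$ be the convex hull of $\Sigma$, and apply (P3) on its complement with the two poles $0$ and $\infty$. The constants of the Green functions satisfy
\[
\log\frac{q-p}4<0.283,\qquad\log\frac{q-p}{4pq}<1.63,\qquad g(0,\infty)=\log\frac{\sqrt q+\sqrt p}{\sqrt q-\sqrt p}>0.191 .
\]
Letting $z\to\infty$, letting $z\to0$, and using \eqref{gap} for $x-2$, we obtain in turn
\begin{align*}
0.283\,y_\infty&\ge\gamma+0.191\,y_x,\\
1.63\,y_x&\ge\gamma+0.191\,y_\infty+0.693\,y_{x-2},\\
2.67\,y_{x-2}&\ge\gamma+0.693\,y_x .
\end{align*}
Substituting the first and third inequalities into the second gives $y_x\ge1.46\gamma$. Then $y_\infty\ge4.51\gamma$ and $y_{x-2}\ge0.75\gamma$. The lemma follows from \eqref{mass}.
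\end{proof}

\subsection{Proof of Theorem~\ref{bound}}
Suppose that $\ls>1.814$, and let $\Phi$ be a pure auxiliary function of level $1.814$. Lemma~\ref{remaining} gives $M\le m-0.179$. So \eqref{key} yields
\begin{equation}\label{final}
0.01187\,m\le0.0225\,(m-0.179)-W,\qquad W=\sum_{Q\notin A}w_Q\big(0.0225-\delta(Q)\big)\deg Q .
\end{equation}
Every term of $W$ is nonnegative by Lemma~\ref{violation}. We keep only the terms from (D3). We have
\[
\varphi_{6.52}(0.00269)<0.014,\qquad\varphi_{12.98}(0.00323)<0.014,\qquad\varphi_{14.08}(0.000215)<0.0015 .
\]
By Proposition~\ref{local}(a) and (D4), the polynomials of degrees $5$, $10$ and $16$ in (D3) have weights greater than $0.00269$, $0.00323$ and $0.000215$, respectively.

Let $P$ be one of the polynomials of degree $16$, with weight $w$. We claim that
\[
w\big(0.0225-\delta(P)\big)\ge7\cdot10^{-6}.
\]
For $w\ge0.002$ this follows from $\delta(P)\le0.0177$. Otherwise we apply Proposition~\ref{local}(b) to \eqref{dom}, with $\kappa=-0.01187$, and get
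\[
w\big(0.0225-\delta(P)\big)\ge w\big(0.03424-\varphi_{14.08}(w)\big).
\]
The right side increases on $[0,0.002]$, since its derivative is at least $0.03424-2\varphi_{14.08}(0.002)>0$. At $w=0.000215$ it exceeds $7\cdot10^{-6}$. This proves the claim.

Consequently
\[
W\ge48\cdot16\cdot7\cdot10^{-6}+30\cdot0.00323\cdot0.0203+10\cdot0.00269\,(0.0203+0.0113)>0.00819 .
\]
Now \eqref{final} gives $0.01063\,m>0.0122$, so $m>1.14$. This contradicts $m<1.122$. \qed

\begin{remark}
Without the polynomials of \cite{EMRS}, the same proof gives $\ls\le1.8175$. At that level $M\le m-0.236$ and $W>0.0028$, which force $0.00713\,m>0.0081$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AP} J. Aguirre and J. C. Peral, \emph{The trace problem for totally positive algebraic integers}, with an appendix by J.-P. Serre, LMS Lecture Note Ser. 352 (2008), 1--19.
\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{The integer Chebyshev problem}, Math. Comp. 65 (1996), 661--681.
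\bibitem{BMQS} J. I. Burgos Gil, R. Menares, B. Qu and M. Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978.
\bibitem{EMRS} S. El Otmani, A. Maul, G. Rhin and J.-M. Sac-\'Ep\'ee, \emph{Finding degree-16 monic irreducible integer polynomials of minimal trace by optimization methods}, Exp. Math. 23 (2014), 1--5.
\bibitem{Fl} V. Flammang, \emph{Une nouvelle minoration pour la trace des entiers alg\'ebriques totalement positifs}, arXiv:1907.09407.
\bibitem{MS} J. McKee and C. Smyth, \emph{Salem numbers of trace $-2$ and traces of totally positive algebraic integers}, Lecture Notes in Comput. Sci. 3076 (2004), 327--337.
\bibitem{NG} D. Niedbala Giraudin, \emph{A new lower bound for the Schur--Siegel--Smyth trace problem}, arXiv:2609.29298.
\bibitem{OT} B. J. Orloski and N. Talebizadeh Sardari, \emph{A quantitative converse of Fekete's theorem}, arXiv:2304.10021.
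\bibitem{OTS} B. J. Orloski, N. Talebizadeh Sardari and A. Smith, \emph{New lower bounds for the Schur--Siegel--Smyth trace problem}, Math. Comp. 94 (2025), 2005--2040; arXiv:2401.03252.
\bibitem{Pr} I. E. Pritsker, \emph{Small polynomials with integer coefficients}, J. Anal. Math. 96 (2005), 151--190.
\bibitem{QY} B. Qu and C. Yang, \emph{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505.
\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Schur} I. Schur, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. 1 (1918), 377--402.
\bibitem{Siegel} C. L. Siegel, \emph{The trace of totally positive and real algebraic integers}, Ann. of Math. 46 (1945), 302--312.
\bibitem{Smith} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. 200 (2024), 71--122.
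\bibitem{Smyth} C. J. Smyth, \emph{The mean values of totally real algebraic integers}, Math. Comp. 42 (1984), 663--681.
\bibitem{Voight} J. Voight, \emph{Enumeration of totally real number fields of bounded root discriminant}, ANTS VIII (2008); arXiv:0802.0194.
\bibitem{WWW} C. Wang, J. Wu and Q. Wu, \emph{Totally positive algebraic integers with small trace}, Math. Comp. 90 (2021), 2317--2332.
\bibitem{Zhang} S. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. 136 (1992), 569--587.
\end{thebibliography}

\appendix
\section{Details on the numerical data}

To five decimal places, the components $J_0,\dots,J_{15}$ of the set $\Sigma$ in \cite[Appendix B]{OTS} are, in order,
\[
\begin{array}{llll}
{[0.04865,0.16838]},&[0.17794,0.18382],&[0.21253,0.22282],&[0.23253,0.33498],\\
{[0.43217,0.53732]},&[0.55094,0.65325],&[0.67040,0.79590],&[1.23194,1.51222],\\
{[1.59783,1.82443]},&[1.85138,1.96554],&[2.03493,2.19244],&[2.22584,2.46393],\\
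{[2.78126,3.17121]},&[3.32427,3.92603],&[3.98699,4.35446],&[4.42685,5.35618].
\end{array}
\]

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}\hline
$Q$&$\lambda_Q$&weight in $\Phi_F$&$\disc Q$&$L_Q<$\\\hline
$x$&0.50248&0.53793&1&\\
$x-1$&0.43745&0.46791&1&0.84\\
$x-2$&0.04100&0.06201&1&2.67\\
$x^2-3x+1$&0.15601&0.17528&5&1.88\\
$x^3-5x^2+6x-1$&0.05797&0.06657&49&4.00\\
$x^4-7x^3+13x^2-7x+1$&0.01655&0.02269&725&8.60\\
$x^4-7x^3+14x^2-8x+1$&0.01751&0.02088&1125&7.90\\\hline
\end{tabular}
\caption{The set $A$, with weights rounded to five places.}\label{t1}
\end{table}

We write $(a_1,\dots,a_n)$ for $x^n-a_1x^{n-1}+a_2x^{n-2}-\dots+(-1)^na_n$. Table~\ref{t2} lists the indices $k$ of the intervals $J_k$ containing the roots of $P_j$, as found from sign changes. It also lists $|\Res(P_j,Q)|$ for $Q\in A$, in the order of Table~\ref{t1}, and the resulting bound from \eqref{direct}.

\begin{table}[ht]\footnotesize
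\begin{tabular}{|c|l|l|l|c|}\hline
$j$&$P_j$&intervals&resultants&$\delta\le$\\\hline
5&(4,1)&3,13&1,2,3,1,1,1,1&0\\
6&(4,2)&5,13&2,1,2,1,1,1,1&0\\
8&(6,9,3)&4,8,13&3,1,1,1,1,1,1&0\\
13&(9,27,32,13,1)&0,5,8,11,14&all 1&0.0022\\
14&(9,27,31,12,1)&0,4,7,12,14&1,1,3,1,1,1,1&0.0112\\
15&(9,28,35,15,1)&0,6,8,12,13&1,1,1,1,1,11,1&0.0112\\
16&(9,26,29,11,1)&0,4,7,11,15&all 1&0.0022\\
28&(18,134,537,1265,1798,1526,743,194,24,1)&0,3,3,5,7,8,10,12,14,15&all 1&0.0022\\
29&(18,134,538,1273,1822,1560,766,200,24,1)&0,0,4,5,7,8,10,12,13,15&all 1&0.0022\\
30&(18,135,549,1320,1920,1662,813,206,24,1)&0,0,3,6,7,8,11,12,13,15&all 1&0.0022\\\hline
\end{tabular}
\caption{Polynomials with all roots in $\Sigma$.}\label{t2}
\end{table}

The two remaining polynomials treated individually in Lemma~\ref{violation} are
\begin{align*}
P_{35}&=(21,190,972,3102,6430,8750,7742,4336,1470,281,27,1),\\
P_{54}&=(25,274,1735,7044,19248,36183,47058,42081,25460,10155,2568,387,31,1).
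\end{align*}
\end{document}
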